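# Absence of Bose–Einstein condensate in ideal quantum crystals, with or without an optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate theories and simulations suggest that a Bose crystal free of dislocations and grain boundaries has no Bose–Einstein condensate. Here this is proved for the continuum many-body Hamiltonian, provided the classical formation energies of point defects are positive and the de Boer parameter is small. Anharmonic phonons, atomic exchange, vacancies, and interstitials are treated without approximation. The one-body density matrix decays exponentially, uniformly in the volume and down to zero temperature, both for self-organized crystals and in optical lattices. The ground state is commensurate and is separated by a gap from all incommensurate states. The condition on the defect energies is verified for triangular, fcc, and hcp crystals with steep Lennard-Jones or Morse interactions. When the crystal is not required to be ideal, the condensate density is bounded in terms of the concentration of noncrystalline regions.

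**Keywords:** Bose–Einstein condensate, quantum crystals, optical lattices, point defects

## 1. Introduction

Bosons in a rigid external lattice can be insulating at zero temperature. For discrete lattice models this is a theorem [1,2]. Self-organized quantum crystals are harder to treat, since their sites are formed by the moving atoms themselves and their phonons have no gap.

Penrose and Onsager [3] argued that a crystal has no condensate. However, zero-point vacancies, if present, are expected to condense [4], and Jastrow wave functions can combine crystalline order with a condensate [5]. Anderson [6] suggested that every pure Bose solid is supersolid in its ground state. Prokof'ev and Svistunov [7] gave physical arguments that superflow requires zero-point vacancies or interstitials. Simulations of commensurate solid helium find an exponentially decaying density matrix [8,9]. It is known rigorously that a charge gap excludes condensation [10], but this leaves the existence of the gap to be established.

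Yukalov [11] described optical lattices and quantum crystals within one model and concluded that condensation appears to be impossible in an ideal crystal, meaning one without dislocations or grain boundaries. His derivation uses a single band, harmonic phonons decoupled from the atoms, and the Hartree–Fock–Bogolubov and Debye approximations.

The purpose of the present paper is to prove this conclusion without those approximations. As in Ref. [11], ideality is part of the definition of the system. We show that, if the classical defect energies are positive and the de Boer parameter $\Lambda$ is small, the density matrix at large distance $r$ is bounded by
$$
C\exp\{-cr/(\Lambda+T)\}.
$$
This holds from $T=0$ to temperatures far above the Debye temperature, which is of order $\Lambda$. No quantum gap is assumed. We are not aware of an earlier proof for a self-organized crystal with one atom per site and mobile point defects.

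Several ideas are borrowed. Excluding extended defects by definition is customary in the rigorous theory of classical crystals [12]. Lines of particles and holes appear in Refs. [1,7]. We also use the Hölder inequality in imaginary time, as in quantum Peierls arguments [13], Davies' exponential weights [14], and IMS localization [15]. The new steps are a trace inequality for removing a defect from a floating lattice and a construction of defect lines that needs no fixed sites.

The paper is organized as follows. Section 2 defines the ideal crystal. Section 3 formulates the condition on defect energies and checks it for examples. The removal of a defect is treated classically in Sec. 4 and quantum mechanically in Sec. 5. The path representation is introduced in Sec. 6, and defect lines in Sec. 7. Section 8 gives the main theorem. Zero temperature is considered in Sec. 9, and crystals with regions of disorder in Sec. 10. Section 11 summarizes the results and their limits.

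## 2. Ideal quantum crystal

Let the atoms move on a flat torus $V$ of dimension $d\ge2$ and volume $|V|$. Distances are the shortest ones on the torus, and $B(z,r)$ denotes a closed ball. The atoms have a hard core of diameter $\sigma\in(0,1)$, which may be arbitrarily small. A configuration $X$ is a finite unordered set of points with mutual distances larger than $\sigma$, and a Bose wave function is a function of $X$. The grand Hamiltonian is
$$
H=-\frac{\Lambda^2}{2}\sum_{x\in X}\nabla_x^2+E(X),\qquad
E(X)=\sum_{\{x,x'\}\subset X}\Phi(|x-x'|)+\sum_{x\in X}[U_L(x)-\mu]. \tag{1}
$$
Lengths are measured in units of the lattice spacing $a$ and energies in units of the interaction strength $\Phi_0$, so that $\Lambda=\hbar/(a\sqrt{m\Phi_0})$. The potential $\Phi$ is continuous on $(0,\infty)$ and is $O(r^{-d-s})$ at infinity for some $s>0$. The external potential $U_L$ is bounded and may vanish.

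Let $\mathcal L\subset\mathbb R^d$ be a finite union of translates of a Bravais lattice, with minimal distance one. A *copy* of $\mathcal L$ is its image under an isometry. Put $\delta=\sigma/5$, and fix an integer $M\ge1$, a radius $R$, and a tolerance $\eta$. All periods of the torus are taken larger than $20R$.

We call a copy $\mathcal L'$ a *frame* of $X$ at the point $z$ if
$$
\#\{a\in\mathcal L'\cap B(z,R):{\rm dist}(a,X)\ge\eta\}
+\#\{x\in X\cap B(z,R):{\rm dist}(x,\mathcal L')\ge\delta\}\le M. \tag{2}
$$
The sites and atoms counted here are called *irregular*. This is a local Lindemann condition with $M$ exceptions.

For a closed set $G\subset V$, let $\Omega_G$ consist of the configurations that have a frame at every point of $G$. It is open, since the left side of (2) is upper semicontinuous in $(X,z)$. We assume it is nonempty and define $H$ on it with Dirichlet conditions.

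The case $G=V$ is the *ideal crystal*, while $G=\emptyset$ is the unrestricted system. The position and orientation of the frame may vary from place to place. For $U_L=0$, the ideal crystal is invariant under all translations.

Averages are taken in the state $e^{-\beta H}/\Xi$, where $\beta=1/T$ and $\Xi={\rm Tr}\,e^{-\beta H}$. The number $N_0$ of condensed atoms is the largest eigenvalue of the one-body density matrix. The decay of this matrix is measured by
$$
\gamma(x,y)=\sup_{f,g}|\langle\psi^\dagger(f)\psi(g)\rangle|=\gamma(y,x), \tag{3}
$$
where $f$ and $g$ are normalized in $L^2$ and supported in $B(x,1)$ and $B(y,1)$. Because of the hard core, the operators $\psi^\dagger(f)\psi(g)$ are uniformly bounded.

Ideality by itself forbids neither exchange nor condensation. To see this, take a torus commensurate with $\mathcal L$. For $M\ge4$ and $\sigma<1/2$, any atom of the perfect lattice can be carried across the whole sample, and any two atoms can be exchanged, without leaving $\Omega_V$.

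Next, attach to each site an orbital supported within $\eta$ of it. Superpose, with equal amplitudes, all occupation patterns whose vacancies are more than $2R$ apart. This state lives in $\Omega_V$. Its density matrix between two distant orbitals is the probability that the first is vacant and no vacancy lies within $2R$ of the second. This probability is bounded below, so $N_0$ is of order $|V|$. The absence of a condensate must therefore come from the energy.

## 3. Energy of point defects

Remove a set $A$ of sites from $\mathcal L$ and add a set $Y$ of atoms, with $|A|,|Y|\le M$. The new atoms are to be at least $\sigma/2$ from each other and from $\mathcal L\setminus A$. We call $(A,Y)$ a *defect* if some point of $A$ is at least $\delta$ from $Y$, or some point of $Y$ is at least $\delta$ from $\mathcal L$. Its formation energy is
$$
e(A,Y)=W(Y|\mathcal L\setminus A)-W(A|\mathcal L\setminus A),
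$$
where
$$
W(Y|Z)=\sum_{\{y,y'\}\subset Y}\Phi(|y-y'|)+\sum_{y\in Y,\,x\in Z}\Phi(|y-x|)-\mu|Y|.
$$
Our assumption is that, for some $\Delta>0$,
$$
e(A,Y)\ge\Delta\quad\text{for all defects},\qquad \|U_L\|_\infty\le\frac{\Delta}{16M}. \tag{4}
$$
Both conditions are classical. Since the recoil energy is of order $\Lambda^2$, the second admits optical lattices ranging from zero depth to a depth of order $\Lambda^{-2}$ recoil energies.

Let us verify the first condition for
$$
\Phi_n(r)=r^{-2n}-2r^{-n}\qquad\text{or}\qquad \Phi_n(r)=e^{-2n(r-1)}-2e^{-n(r-1)}. \tag{5}
$$
Let $\mathcal L$ be the triangular lattice, with coordination number $z_0=6$, or the fcc or hcp lattice, with $z_0=12$. Set $\mu=-z_0/2$, and suppose that defects with $e<1/4$ exist for arbitrarily large $n$.

Along a subsequence, $A\cup Y$ splits into groups of bounded diameter that recede from each other. The energy is the sum of the group energies, up to $o(1)$. After lattice translations, each group converges, and at least one limit is a defect.

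We have $\Phi_n\ge\Phi_n(1)=-1$. Also, $\Phi_n\to\infty$ uniformly on $r\le r'<1$, while the total contribution of distances $r\ge r''>1$ tends to zero. Hence each limiting configuration $X=(\mathcal L\setminus A)\cup Y$ has all distances at least one, and the lower limit of the energy of its group is at least
$$
\frac12\sum_{x\in X}[z_0-z(x)], \tag{6}
$$
where $z(x)$ counts the atoms at unit distance from $x$. Every term is nonnegative, because $z_0$ is the kissing number.

Suppose that (6) vanishes. In the plane, $X$ is then a triangular lattice. In space, we use Hales' theorem [16] that a packing of equal balls, each touching twelve others, consists of hexagonal layers. In both cases $X$ is invariant under a nonzero translation. So is $\mathcal L$, which is periodic and agrees with $X$ outside a bounded set. Their symmetric difference is finite and invariant under this translation, hence empty.

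A limiting defect therefore costs at least $1/2$, which is a contradiction. Changing $\mu$ alters $e$ by at most $M$ times the change. Thus, *for every $M$ and all sufficiently large $n$, the potentials (5) satisfy the first condition in (4) with $\Delta=1/8$ whenever $|\mu+z_0/2|\le1/(8M)$.*

We return to a general potential obeying (4). The remaining parameters are chosen in the following order:

1. any $R\ge R_0$, where $R_0\ge80$ depends on $\mathcal L,\Phi,\sigma,M,\Delta$;
2. a sufficiently small auxiliary length $\varepsilon<\min(\delta,1-\sigma)/10$;
3. any sufficiently small $\eta\le\varepsilon$;
4. the de Boer parameter and temperature, in the range

$$
0<\Lambda\le\Lambda_0,\qquad 0<T\le T_0/\ln(1/\Lambda). \tag{7}
$$

The positive constants $\Lambda_0,T_0,c,C$ depend on the data in steps 1–3, but never on $V,G,U_L,\Lambda,T$. The values of $c$ and $C$ may change from line to line.

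## 4. Removal of defects

Two sets are *$\varepsilon$-close* in a ball if each point of either set lying in that ball is less than $\varepsilon$ from the other set. We first show that frames are nearly unique.

**Rigidity.** *Suppose that, with at most one exception, every atom of $X$ in $B(z,R)$ is within $\eta$ of $X'$. Let $|z-z'|\le7R/4$. Then any frame $\mathcal L'$ of $X$ at $z$ and any frame $\mathcal L''$ of $X'$ at $z'$ are $\varepsilon$-close in $B(z,3R)$.*

Choose a ball $B$ of radius $R/10$ inside $B(z,R-2)\cap B(z',R-2)$. An atom of $X'$ in $B(z',R-1)$ that is at least $\eta$ from $\mathcal L''$ is either irregular or within $\delta$ of a site. In the second case the hard core makes that site irregular. There are thus at most $M$ such atoms. It follows that all but $2M+1$ points of $\mathcal L'\cap B$ are within $3\eta$ of $\mathcal L''$.

The copies of a periodic set form a compact family. If the assertion failed for arbitrarily small $\eta$, we would obtain two different copies such that $\mathcal L''$ contains all but $2M+1$ points of $\mathcal L'$ in an open ball of radius $R/10$. Some ball $B'$ of radius $R/(20M+20)$ inside it contains no exception.

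Let $\mathcal L$ consist of $q$ translates of its Bravais lattice, and let $\Gamma',\Gamma''$ be the Bravais lattices of the two copies. For large $R_0$ and each basis vector $v$ of $\Gamma'$, the ball $B'$ contains points $a,a+v,\dots,a+qv$ of $\mathcal L'$. Two of them lie in the same translate of $\Gamma''$, so $q!\,v\in\Gamma''$. Both copies are therefore periodic under $q!\,\Gamma'$, and for large $R_0$ a full cell of this lattice fits in $B'$. Hence $\mathcal L'\subset\mathcal L''$. The densities are equal, so the copies coincide. This contradiction proves rigidity.

Now let $\mathcal D_z$ be the open set of configurations $X$ that have a frame $\mathcal L'$ at $z$ for which the open ball $|x-z|<3$ contains a site farther than $\delta$ from $X$, or an atom farther than $\delta$ from $\mathcal L'$. Take $X^*\in\mathcal D_z$ with such a frame.

Put $w=R/(4M+4)$. Among the shells $r<|x-z|\le r+w$, with $r=3+jw$ and $j=0,\dots,M$, choose one with no irregular point. In the ball $B(z,r+w-1)$, let $A$ be the set of sites at least $3\varepsilon$ from $X^*$, and let $Y^*$ be the set of atoms at least $3\varepsilon$ from $\mathcal L'$.

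The sites of $A$ are irregular. Each atom of $Y^*$ is irregular or lies within $\delta$ of its own irregular site. Hence $|A|,|Y^*|\le M$, and both sets lie in $B(z,r+1)$. By construction, $X^*\setminus Y^*$ and $\mathcal L'\setminus A$ are $3\varepsilon$-close in $B(z,r+w-1)$. In particular, $Y^*$ is at least $\sigma/2$ from $\mathcal L'\setminus A$. Since $X^*\in\mathcal D_z$, the pair $(A,Y^*)$ is a defect of $\mathcal L'$.

The same repair works for nearby configurations. Suppose the atoms of $X\in\Omega_G$ can be partially matched to those of $X^*$ with displacements smaller than $\eta$, the matching covering all atoms of both configurations in $B(z,R)$. Write $X=Y\cup Z$, where $Y$ corresponds to $Y^*$. Let $Y'$ contain one point from each open ball of diameter $\eta$ centered at a point of $A$. Then
$$
E(Y\cup Z)\ge E(A\cup Z)+\frac{3\Delta}4,\qquad
E(Y'\cup Z)\le E(A\cup Z)+\frac{\Delta}4, \tag{8}
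$$
$$
Y'\cup Z\in\Omega_G. \tag{9}
$$

To obtain (8), compare the two energy differences with $e(A,Y^*)\ge\Delta$ and with zero, respectively. There are three errors.

- Interactions over distances larger than $w-4$ contribute $O(Mw^{-s})$, by the hard core. This is below $\Delta/16$ for large $R_0$.
- The remaining pairs are bounded in number, and their lengths change by at most $5\varepsilon$. They contribute less than $\Delta/16$ for small $\varepsilon$.
- The external potential contributes at most $2M\|U_L\|_\infty\le\Delta/8$.

For (9), the hard core is respected because $1-5\varepsilon>\sigma$. All changes occur in $B(z,R/2)$, so frames at points $z'$ with $|z'-z|>7R/4$ are unaffected. Any other frame $\mathcal L''$ of $X$ is $\varepsilon$-close to $\mathcal L'$ in $B(z,3R)$, by rigidity. The removed atoms are at least $2\varepsilon-\eta\ge\eta$ from $\mathcal L''$, so the first count in (2) does not increase. The added atoms are within $\varepsilon+\eta<\delta$ of $\mathcal L''$, so the second count does not increase either.

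## 5. Quantum fluctuations

Let $b_z$ be the indicator of $\mathcal D_z$. For a set $S$ of points at mutual distances at least $3R$, define
$$
H_S=H-\frac\Delta2\sum_{z\in S}b_z,\qquad \Xi_S={\rm Tr}\,e^{-\beta H_S}.
$$
We show that, in the range (7),
$$
\Xi_S\le e^{\beta\Delta|S|/4}\,\Xi. \tag{10}
$$
It suffices to compare $S$ with $S'=S\setminus\{z\}$.

Choose smooth nonnegative one-atom functions with $\sum_{j=0}^J\chi_j^2=1$ and $J\le C$. The support of $\chi_0$ is to avoid $B(z,R)$, and each other $\chi_j$ is supported in an open ball $Q_j$ of diameter $\eta$. Such a ball holds at most one atom.

For $\alpha\subset\{1,\dots,J\}$, let $O_\alpha\subset\Omega_G$ be the open set where the balls $Q_j$, $j\in\alpha$, contain distinct atoms $x_j$, and all other atoms are outside $B(z,R)$. Put
$$
\chi_\alpha(X)=\prod_{j\in\alpha}\chi_j(x_j)\prod_{\text{other }x}\chi_0(x)
$$
on $O_\alpha$, and $\chi_\alpha=0$ elsewhere. Then $\sum_\alpha\chi_\alpha^2=1$. Only a bounded number of atoms contribute to the gradients, so $\sum_\alpha|\nabla\chi_\alpha|^2\le C$. The IMS formula gives
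$$
\langle\Psi,H_S\Psi\rangle\ge\sum_\alpha\langle\chi_\alpha\Psi,H_S\chi_\alpha\Psi\rangle-C\Lambda^2\|\Psi\|^2.
$$
The map $\Psi\mapsto(\chi_\alpha\Psi)_\alpha$ is an isometry. The min–max principle therefore yields
$$
\Xi_S\le e^{C\beta\Lambda^2}\sum_\alpha\Xi_{S,\alpha}, \tag{11}
$$
where $\Xi_{S,\alpha}$ is the partition function with Dirichlet conditions on $O_\alpha$.

If $O_\alpha$ misses $\mathcal D_z$, domain monotonicity gives $\Xi_{S,\alpha}\le\Xi_{S'}$. Otherwise, choose $X^*\in O_\alpha\cap\mathcal D_z$. Relations (8) and (9) then hold for all $X=Y\cup Z\in O_\alpha$, with one fixed set $A$. The atoms of $Y$ lie in fixed disjoint balls $Q_j$, and the remainders $Z$ range over an open set $\mathcal Z$.

The functions $b_{z'}$, $z'\in S'$, depend only on $Z$. Let $\Xi'$ be the Dirichlet partition function on $\mathcal Z$ with the potential energy
$$
E(A\cup Z)+\frac\Delta4-\frac\Delta2\sum_{z'\in S'}b_{z'}.
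$$
Let $\theta$ be the Dirichlet partition function of one free atom in a ball of diameter $\eta$.

The set $O_\alpha$ embeds in the product of $\mathcal Z$ with $|Y|$ such balls. By (9), the product of $\mathcal Z$ with $|A|$ such balls embeds in $\Omega_G$. Domain monotonicity and (8) give
$$
\Xi_{S,\alpha}\le\theta^{|Y|}\Xi',\qquad \Xi_{S'}\ge\theta^{|A|}\Xi'. \tag{12}
$$
The factor $\Xi'$, which contains all vibrations of the rest of the crystal, cancels in the ratio. This is why no information about the phonon spectrum is needed.

The lowest Dirichlet level and the free heat kernel give $e^{-C\beta\Lambda^2}\le\theta\le C\Lambda^{-d}$ for $T\le1$. From (11) and (12),
$$
T\ln\frac{\Xi_S}{\Xi_{S'}}\le C\left[\Lambda^2+T+T\ln\frac1\Lambda\right].
$$
For small $\Lambda_0$ and $T_0$, the right side is at most $\Delta/4$. Iteration proves (10).

## 6. Path representation

The density matrix has a nonnegative kernel, so we may take $f,g\ge0$ in (3). By the Feynman–Kac formula, $\langle\psi^\dagger(f)\psi(g)\rangle$ is the total mass of a positive measure $P$ on continuous paths $X_t\in\Omega_G$, $0\le t\le\beta$. Their endpoints are
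$$
X_0=Z\cup\{x'\},\qquad X_\beta=Z\cup\{y'\},\qquad x'\in B(x,1),\quad y'\in B(y,1). \tag{13}
$$

Let $F$ be a bounded real Lipschitz function of the configuration, and put $\kappa=\Lambda^2\|\nabla F\|_\infty^2/2$. For $\varphi_t=e^Fe^{-tH_S}e^{-F}\varphi$, integration by parts gives
$$
\frac12\frac{d}{dt}\|\varphi_t\|^2=-\Big\langle\varphi_t,\Big(H_S-\frac{\Lambda^2}2|\nabla F|^2\Big)\varphi_t\Big\rangle.
$$
Apply the same identity on the $j$-th antisymmetric tensor power of the Hilbert space. If $E_1\le E_2\le\dots$ are the eigenvalues of $H_S$, the singular values of $e^Fe^{-tH_S}e^{-F}$ then satisfy
$$
s_1\cdots s_j\le\prod_{i=1}^je^{-t(E_i-\kappa)}\qquad(j\ge1).
$$
By Weyl's majorization lemma [17], such inequalities for all partial products imply the corresponding inequality for sums of any positive power. In terms of Schatten norms,
$$
\|e^Fe^{-tH_S}e^{-F}\|_{\beta/t}\le e^{t\kappa}\,\Xi_S^{t/\beta}.
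$$

Take moments $0=t_0<\dots<t_m=\beta$, and assign a function $F_k$ and a set $S_k$ to each interval. The Hölder inequality for traces and (10) give
$$
\int\exp\sum_k\Big[F_k(X_{t_k})-F_k(X_{t_{k-1}})+\frac\Delta2\int_{t_{k-1}}^{t_k}\sum_{z\in S_k}b_z(X_t)\,dt\Big]dP
\le C\exp\sum_k(t_k-t_{k-1})\Big[\frac{\Lambda^2}2\|\nabla F_k\|_\infty^2+\frac\Delta4|S_k|\Big]. \tag{14}
$$

Divide $[0,\beta]$ into closed slabs of length
$$
\tau=\frac{\beta}{\lceil\beta\Lambda\rceil},\qquad \frac1{\Lambda+T}\le\tau\le\frac1\Lambda. \tag{15}
$$
Decreasing $\Lambda_0$ makes $\tau$ as large as we wish. As a spatial grid, take a maximal set of points of $V$ with mutual distances at least one. A *cell* $(z,I)$ consists of a grid point and a slab. We call it

- *defective*, if $X_t\in\mathcal D_z$ for all $t\in I$;
- *fast*, if an atom that is in $B(z,R+3)$ at one moment of $I$ is at least $\eta/2$ from that position at another moment of $I$;
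- *bad*, if it is defective or fast.

Fast cells can be detected without labelling the atoms. For $u$ in a finite $\eta/8$-net of $B(z,R+3)$, put
$$
F_u(X)=\sum_{x\in X}\big(1-4|x-u|/\eta\big)_+.
$$
At most one atom contributes, so $|\nabla F_u|\le4/\eta$. In a fast cell, some $F_u$ is at least $1/2$ at the first of the two moments. It vanishes when the displacement of the atom equals $\eta/2$, because the hard core keeps the other atoms away.

Put $a_j=2^{-j/4}/30$, so that $2\sum_{j\ge0}a_j<1/2$. By continuity and dyadic chaining, $F_u$ changes by at least $a_j$ across one of the $2^j$ dyadic subintervals of $I$ of length $2^{-j}\tau$, for some $j$.

Now consider $k$ cells such that those in the same slab are at least $3R$ apart. For each, specify either that it is defective, or the point $u$, the dyadic interval, and the sign of the change. Apply Chebyshev's inequality to (14), with all the interval endpoints among the $t_k$.

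For a defective cell, include $z$ in the set $S$ throughout its slab. This gives the factor $e^{-\Delta\tau/4}$. For a fast cell, use the function $\pm\lambda F_u$ on the specified interval. Functions used simultaneously involve disjoint spatial regions, so their squared gradients add. Each fast cell gives the factor
$$
\min_{\lambda>0}\exp\Big(-\lambda a_j+\frac{8\lambda^2\Lambda^2\tau}{2^j\eta^2}\Big)=\exp\Big(-\frac{c\,2^{j/2}}{\Lambda^2\tau}\Big).
$$
Summing over the specifications, the weight of the paths for which all $k$ cells are bad is at most $C\zeta^k$, where
$$
\zeta=e^{-\Delta\tau/4}+C\sum_{j\ge0}2^j\exp\Big(-\frac{c\,2^{j/2}}{\Lambda^2\tau}\Big)\le Ce^{-c\tau}. \tag{16}
$$

Two cells are *neighbors* if their grid points are within distance three and their slabs are equal or cyclically adjacent. At most $C^n$ self-avoiding chains of $n$ cells start at a given cell. Each chain contains at least $cn$ cells that are separated as above. For large $\tau$, we conclude that
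$$
P\{\text{a self-avoiding chain of $n$ bad cells starts at a given cell}\}\le Ce^{-c\tau n}. \tag{17}
$$
Replacing $\psi^\dagger(f)\psi(g)$ by the identity gives the same bound for the probability measure on closed paths.

## 7. Defect lines

Let $n\ge1$ and $|x-y|>3n+20$. Consider a path with endpoints (13), and suppose that
$$
X_t\text{ has a frame at every point of }D=B(x,3n+10)\text{ whenever }\min(t,\beta-t)\le(n+2)\tau. \tag{18}
$$
We show that *a self-avoiding chain of $n$ bad cells then starts in the first or last slab, within distance three of $x$.*

In the time range (18), choose finitely many moments, including the slab endpoints, so that each atom moves less than $\eta$ between successive moments. At each moment, collect the points of $\mathcal L'\cap B(z,3)$ for all $z\in D$ and all frames $\mathcal L'$ at $z$.

By rigidity, any two collected points are either closer than $\varepsilon$ or farther than $1-\varepsilon$ apart. They therefore form small separated groups. Select one point from each group and call it a *node*. In every $B(z,2)$ with $z\in D$, the nodes are $\varepsilon$-close to each frame at $z$. Rigidity also applies to successive moments, so away from the boundary of $D$ each node has a unique successor and predecessor within $3\varepsilon$.

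After $t=\beta$, append one more moment, which has the atoms of $X_\beta$ and the nodes of $X_0$. Since rigidity allows one exceptional atom, this step has the same properties as the others.

An atom and a node are *partners* if they are closer than $2\delta$. Each has at most one partner, because $4\delta<\sigma$. An atom without a partner is an interstitial, and a node without a partner is a vacancy. We call both *carriers*. The inequality
$$
4\delta+3\varepsilon+\eta<\sigma<1-\varepsilon
$$
shows that neither an atom nor a node can pass from one partner to another in a single step.

Thus, in a forward step, a carrier either survives or becomes the partner of a carrier of the opposite kind. Link it to its successor in the first case, and to the other carrier in the second. Do the same for backward steps.

At the appended moment and at $t=0$ the nodes are identical, and the atoms differ only by $x'$ and $y'$. The atom $x'$ either adds an interstitial or fills a vacancy. Hence the carriers at these two moments coincide in $D$, except for exactly one within distance two of $x$. Link the coinciding carriers.

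Away from the boundary of the region (18), every carrier now has two links, except for this one, which has a single link. The line starting from it can neither close nor stop before reaching that boundary. Every link has spatial length less than one.

Assign to each carrier a cell $(z,I)$, with $z$ within distance one of the carrier and $I$ containing its moment. Successive carriers receive equal or neighboring cells. Before reaching the boundary, the line arrives at a cell $n-1$ steps from its initial cell. Erasing loops leaves a self-avoiding chain of at least $n$ cells.

It remains to see that each of these cells is bad. Suppose $(z,I)$ is not fast, and take any $t\in I$. By rigidity, the nodes near the carrier are $2\varepsilon$-close to a frame of $X_t$ at $z$, while the nearby atoms have moved less than $\eta$. A vacancy therefore gives a site of that frame at least $2\delta-2\varepsilon-\eta>\delta$ from $X_t$. Likewise, an interstitial gives an atom farther than $\delta$ from that frame. So $X_t\in\mathcal D_z$ for all $t\in I$, and the cell is defective.

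## 8. Absence of Bose–Einstein condensation

Put $d_x={\rm dist}(x,V\setminus G)$, with $d_x=\infty$ for the ideal crystal. If $\min(|x-y|,d_x)>3n+20$, then (18) holds for every path. Section 7 and Eq. (17) give $\gamma(x,y)\le Ce^{-c\tau n}$. Using (15) and the symmetry of $\gamma$, we find
$$
\gamma(x,y)\le C\exp\Big(-\frac{c\,\ell}{\Lambda+T}\Big)\quad\text{if}\quad \ell\equiv\min\{|x-y|,\max(d_x,d_y)\}\ge50. \tag{19}
$$
Since $\gamma\le C$ always and $\Lambda+T$ is small, it follows for all $x,y$ that
$$
\gamma(x,y)\le C\big[e^{-|x-y|}+e^{-(d_x+d_y)/2}\big].
$$

Decomposing $V$ into the Voronoi cells of the grid shows that $N_0$ is at most the norm of the matrix $\gamma(z,z')$. The first term above has bounded row sums. The second has rank one, and its norm is $C\sum_ze^{-d_z}\le CV_{\rm dis}$, where $V_{\rm dis}$ is the volume of the unit neighborhood of $V\setminus G$. We have proved the main result.

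**Theorem 1.** *Fix any $M\ge1$ and assume (4). For every sufficiently large $R$, and then every sufficiently small $\eta$, there are constants $\Lambda_0,T_0,c,C>0$, independent of the torus and of $U_L$, such that in the range (7) the ideal crystal satisfies*
$$
\gamma(x,y)\le C\exp\Big(-\frac{c\,|x-y|}{\Lambda+T}\Big)\quad(|x-y|\ge50),\qquad N_0\le C. \tag{20}
$$
*If ideality is imposed only on $G$, then (19) holds and $N_0\le C(1+V_{\rm dis})$.*

By Sec. 3, the theorem applies to triangular, fcc, and hcp crystals with the potentials (5) and large $n$.

## 9. Zero temperature

The bounds are uniform in $T$. They therefore hold in the ground state obtained by taking $T\to0$ at fixed volume.

The same argument shows that the ground state is commensurate. For $G=V$, construct the nodes over the whole torus, and let $N_L(X)$ be their number. This is the number of sites of the floating lattice. By rigidity it is locally constant on $\Omega_V$, so it commutes with $H$.

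On a closed path, $N-N_L$ equals the number of interstitials minus the number of vacancies. Orient interstitial lines forward in time and vacancy lines backward. All lines are now closed, and $N-N_L$ is the sum of their winding numbers around the time circle.

If $N\ne N_L$, some line winds around this circle. It yields a self-avoiding chain of at least $\beta/2\tau$ bad cells, starting in the first slab. By (17),
$$
{\rm Prob}(N\ne N_L)\le C|V|e^{-c\beta}.
$$
An eigenstate with $N\ne N_L$ and energy $E$ contributes $e^{-\beta E}/\Xi$ to this probability. Letting $\beta\to\infty$ at fixed volume gives $E\ge E_0+c$, where $E_0$ is the ground-state energy. This proves the following.

**Theorem 2.** *Under the conditions of Theorem 1, every ground state of the ideal crystal has filling factor $N/N_L$ exactly equal to one. All states with $N\ne N_L$ lie at least $c$ above it, with $c$ independent of the volume and of $\Lambda$.*

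## 10. Regions of disorder

Finally, let $G$ be arbitrary. This includes $G=\emptyset$, where nothing but the hard core restricts the atoms.

Call a frame *tight* if it satisfies (2) with $(R,\eta,\delta)$ replaced by $(R+3,\eta/2,\delta/2)$. Let $\Pi_z$ be the indicator of the configurations with no tight frame at $z$. The concentration of noncrystalline regions is
$$
p=\sup_z\langle\Pi_z\rangle.
$$

For $t\ge\beta/2$, write $\Pi_ze^{-tH}=\Pi_ze^{-\beta H/2}e^{-(t-\beta/2)H}$, and note that $\|\Pi_ze^{-\beta H/2}\|_2^2\le p\,\Xi$. The Hölder inequality gives
$$
P\{\Pi_z(X_t)=1\}\le\frac C\Xi\,\big\|e^{-(\beta-t)H}\Pi_ze^{-tH}\big\|_1\le C\sqrt p. \tag{21}
$$
The case $t\le\beta/2$ is symmetric.

Divide each slab into $n$ equal parts. Suppose there is a tight frame at a grid point $z$ at the start of a part, and the corresponding shortened cell is not fast. Then the same copy is a frame at all points of $B(z,1)$ throughout that part.

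Consequently, (18) can fail only if one of at most $Cn^{d+2}$ shortened cells is fast or starts without a tight frame. The sum in (16), with $\tau/n$ in place of $\tau$, bounds the weight of a fast shortened cell by $Ce^{-c\tau n}$. Together with (17) and (21), this gives, for $|x-y|>3n+20$,
$$
\gamma(x,y)\le Cn^{d+2}\big(e^{-c\tau n}+\sqrt p\big)\le C\big(e^{-n}+n^{d+2}\sqrt p\big).
$$
Choose the largest permitted $n$ not exceeding $1+\ln(1/p)$, and use $\gamma\le C$ if no $n\ge1$ is permitted. Estimating $N_0$ as in Sec. 8, we arrive at the last result.

**Theorem 3.** *For the parameters of Theorem 1, but with no ideality imposed,*
$$
\gamma(x,y)\le C\big(e^{-|x-y|/3}+p^{1/3}\big),\qquad \frac{N_0}{|V|}\le C\Big(\frac1{|V|}+p^{1/3}\Big). \tag{22}
$$

A condensate of density $\rho_0>0$ in the thermodynamic limit thus requires noncrystalline regions with concentration at least $c\rho_0^3$.

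## 11. Conclusion

An ideal Bose crystal with positive classical defect energies and a small de Boer parameter has no condensate, down to zero temperature. Its density matrix decays exponentially, and its ground state has exactly as many atoms as sites. One proof covers self-organized crystals and crystals in optical lattices, because it compares partition functions locally and never uses the phonon spectrum. In a nonideal crystal, the condensate is controlled by the regions where the local lattice structure is lost.

Three questions remain open. We have not proved that the unrestricted system crystallizes or that its condensate vanishes exactly; for that system the result is the bound (22). The threshold $\Lambda_0$ has not been evaluated, so no claim is made about helium near melting. Condition (4) has been verified only for sufficiently steep potentials, and checking it for the usual 12–6 potential at a given $M$ is a finite-dimensional classical problem.
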